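# A short proof of the arithmetic algebraic regularity lemma, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pillay and Stonestrom proved that a definable subset of a definable group over $\mathbf F_q$ gives an $O(q^{-1/2})$-quasirandom graph between any two cosets of some definable normal subgroup of bounded index. Their proof uses the model theory of groups in simple theories. We give a short finitary proof whose only input is the Chatzidakis–van den Dries–Macintyre counting theorem. It also improves the error to $O(q^{-1})$, which is optimal.

## 1. Introduction

A set is *definable of complexity at most $M$* in a field if it is defined, with parameters, by a ring formula of length at most $M$. For a definable group we require this of both the underlying set and the multiplication. The symbol $\mathbb E$ denotes a uniform average.

A finite bipartite graph with parts $V,W$, adjacency function $A$ and edge density $\delta$ is *$\varepsilon$-quasirandom* if its four-cycle density
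$$t=\mathbb E_{y,y'\in W}\big(\mathbb E_{x\in V}A(x,y)A(x,y')\big)^2$$
is at most $\delta^4+\varepsilon$.

**Theorem.** *For every $M$ there is $C$ with the following property. Let $G$ be a group and $D\subseteq G$ a subset, both definable of complexity at most $M$ in a finite field $\mathbf F_q$. Then there is a definable normal subgroup $H\le G$, of index and complexity at most $C$, such that for all cosets $V,W$ of $H$ the graph $(V,W,xy^{-1}\in D)$ is $Cq^{-1}$-quasirandom.*

### Previous results

Pillay and Stonestrom [11] proved this statement with $Cq^{-1/2}$ in place of $Cq^{-1}$. It is the group version of Tao's algebraic regularity lemma for definable graphs [12]. Tao's lemma was reproved, in all characteristics, by Pillay and Starchenko [10], by Hrushovski (see [10]) and by Tao [13]. Chevalier and Levi [3] extended it to hypergraphs. These graph results do not produce a subgroup, and the proof in [11] is the only proof of the group version that I know.

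That proof passes to a saturated pseudofinite field. Besides the counting theorem of [2], it uses:

- the independence theorem for simple theories;
- f-generic types, and a theorem of Pillay, Scanlon and Wagner on their products;
- the Hrushovski–Pillay theorem that $G^{00}$ is an intersection of definable subgroups;
- the stability-theoretic lemma of [10].

It then returns to finite fields by compactness, proves weak regularity, converts this to quasirandomness with exponent $1/4$, and raises the exponent to $1/2$ by a separate argument.

### What is new

We keep the counting theorem, which concerns only the sizes of definable sets, and remove all the other ingredients above. The subgroup is explicit: it is the normal core of the set of approximate periods of
$$f(x)=|D\cap x^{-1}D|/|G|.$$
The proof has three steps.

1. By the counting theorem, each translate of $f$ is either very close to $f$ or far from it. Hence the approximate periods form a definable subgroup.
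2. By random sampling, this subgroup has bounded index.
3. By expanding a square, the variance of $f$ on a normal subgroup controls the four-cycle counts between its cosets.

The exponent $1$ comes out directly. Section 4 shows that it is optimal and deduces a stronger form of the Fourier corollary of [11].

The individual techniques have precedents. Combining the discreteness in [2] with a low-rank approximation is the idea of Tao's spectral proof for graphs [13]. Approximate stabilizers are used for arithmetic regularity by Alon, Fox and Zhao [1] and by Conant [5]. Step 2 is a simple form of Croot–Sisask sampling [7], and the distance it controls is an $L^2$ version of the similarity distance of Lovász and Szegedy [9]. Step 3 is a codegree calculation in the style of [4, 8]. All three steps are proved in full below.

## 2. The counting theorem

**Counting theorem** (Chatzidakis, van den Dries and Macintyre [2]). *For each ring formula $\varphi(x,y)$, where $x,y$ are tuples, there are a constant $K$, finitely many pairs $(j,\mu)\in\mathbb Z_{\ge0}\times\mathbb Q_{>0}$, and a ring formula $\theta_{j,\mu}(y)$ for each pair, with the following property. If $b$ is a tuple in $\mathbf F_q$ and the set $X$ defined in $\mathbf F_q$ by $\varphi(x,b)$ is nonempty, then $b$ satisfies some $\theta_{j,\mu}$, and for any such pair*
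$$\big||X|-\mu q^j\big|\le Kq^{j-1/2}.$$

Fix $M,G,D$ as in the Theorem. From now on all constants depend only on $M$, and "definable" means definable with complexity bounded in terms of $M$. Up to renaming variables there are only finitely many formulas of bounded length, so the counting theorem applies uniformly to such sets.

We may assume that $q$ is larger than any given constant. Indeed, every graph is $1$-quasirandom, so $H=G$ works when $q\le C$.

We use the counting theorem in the following form.

**Rounding lemma.** *Let $X_g\subseteq G$, for $g\in G$, be sets such that the relation $x\in X_g$ is definable. Put $p(g)=|X_g|/|G|$. Then there is a function $\tilde p\ge 0$ on $G$, with definable level sets and with values in a finite set depending only on $M$, such that*
$$p(g)=\tilde p(g)+O(q^{-1/2}),\qquad\text{and}\qquad p(g)=O(q^{-1})\ \text{ whenever }\tilde p(g)=0.$$

*Proof.* Let $(e,\nu)$ be a pair given by the counting theorem for $G$. For nonempty $X_g$, let $(j,\mu)$ be the first applicable pair in some fixed order. Then
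$$p(g)=(\mu/\nu)\,q^{j-e}\,\big(1+O(q^{-1/2})\big).$$
Since $p(g)\le1$ and $q$ is large, $j\le e$. Put $\tilde p(g)=\mu/\nu$ if $j=e$, and put $\tilde p(g)=0$ if $j<e$ or $X_g$ is empty. The level sets are Boolean combinations of the condition $X_g=\varnothing$ and the conditions $\theta_{j,\mu}$. ∎

## 3. Proof of the Theorem

For $\phi:G\to\mathbb R$ write $\|\phi\|^2=\mathbb E_{x\in G}\phi(x)^2$ and $\tau_g\phi(x)=\phi(gx)$. Define
$$f(x)=\mathbb E_{z\in G}1_D(xz)1_D(z),\qquad d(g)=\|\tau_gf-f\|.$$
Translations preserve the norm, so
$$d(uv^{-1})=\|\tau_uf-\tau_vf\|,\qquad d(gh)\le d(g)+d(h).\tag{1}$$
The substitution $z\mapsto x^{-1}z$ gives
$$f(gx)=\mathbb E_{z\in G}1_D(gz)1_D(x^{-1}z).\tag{2}$$

### Step 1. The approximate periods form a definable subgroup

Apply the rounding lemma to the sets $D\cap g^{-1}D$ to round $f$ to $\tilde f$. The function $\tilde f$ has boundedly many level sets, all definable, so the relation $\tilde f(gx)\ne\tilde f(x)$ is definable. We may therefore apply the lemma again, to
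$$p(g)=\frac{|\{x\in G:\tilde f(gx)\ne\tilde f(x)\}|}{|G|}.$$
Let $S=\{g\in G:\tilde p(g)=0\}$. This set is definable. On $S$ we have $p=O(q^{-1})$, and off $S$ the function $p$ is bounded below by a positive constant.

Since $\tilde f$ takes values in a fixed finite set, $\|\tau_g\tilde f-\tilde f\|$ lies between two positive constant multiples of $\sqrt{p(g)}$. It differs from $d(g)$ by at most $2\|f-\tilde f\|=O(q^{-1/2})$. Hence there is a constant $c>0$ such that, for large $q$,
$$d(g)=O(q^{-1/2})\ \text{ if }g\in S,\qquad d(g)\ge c\ \text{ if }g\notin S.\tag{3}$$

In particular $1\in S$. If $g,h\in S$, then (1) gives $d(gh)=O(q^{-1/2})$, which is less than $c$, so $gh\in S$. As $G$ is finite, $S$ is a subgroup.

### Step 2. The index is bounded

Let $k$ be the least integer greater than $2/c^2$. Choose $z_1,\dots,z_k\in G$ independently and uniformly, and estimate the average (2) by
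$$s_g(x)=\frac1k\sum_{i=1}^k1_D(gz_i)1_D(x^{-1}z_i).$$
For fixed $g$ and $x$, this has mean $f(gx)$ and variance at most $1/(4k)$. So we can fix the $z_i$ such that
$$\mathbb E_{g\in G}\|\tau_gf-s_g\|^2\le 1/(4k).$$
By Markov's inequality, at least half of all $g$ satisfy $\|\tau_gf-s_g\|^2\le1/(2k)$.

The function $s_g$ depends on $g$ only through the $k$ bits $1_D(gz_i)$. So among these $g$ there is a set $U$, of size at least $|G|/2^{k+1}$, whose elements all have the same $s_g$. For $u,v\in U$, the triangle inequality gives
$$d(uv^{-1})=\|\tau_uf-\tau_vf\|\le\sqrt{2/k}<c.$$
By (3), $UU^{-1}\subseteq S$. Thus $|S|\ge|U|$, and $[G:S]\le2^{k+1}$.

Now put
$$H=\{h\in G: g^{-1}hg\in S\text{ for all }g\in G\}.$$
This set is definable and contained in $S$. It is the kernel of the action of $G$ on $G/S$, so it is a normal subgroup of index $n\le(2^{k+1})!$.

If $h,x$ are independent and uniform in $H$, then so are $hx,x$. By (3), the variance of $f$ on $H$ therefore satisfies
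$$\operatorname{Var}_Hf=\tfrac12\,\mathbb E_{h,x\in H}\big(f(hx)-f(x)\big)^2\le\tfrac n2\,\mathbb E_{h\in H}\,d(h)^2=O(q^{-1}).\tag{4}$$

### Step 3. Counting four-cycles

Let $A(x,y)=1_D(xy^{-1})$, and fix cosets $V,W$ of $H$. For each coset $Y$, let $\delta_Y$ be the density of $D$ in the coset $VY^{-1}$. By normality, $xY^{-1}=Vy^{-1}=VY^{-1}$ for all $x\in V$ and $y\in Y$. So every row and every column of the block $V\times Y$ of $A$ has mean $\delta_Y$. In particular, the graph between $V$ and $W$ has density $\delta_W$.

Define $B$ on $V\times G$ by $B(x,y)=A(x,y)-\delta_{yH}$. In each block $V\times Y$, the rows and columns of $B$ have mean zero. Put
$$\alpha(y,y')=\mathbb E_{x\in V}B(x,y)B(x,y'),\qquad \beta(x,x')=\mathbb E_{y\in G}B(x,y)B(x',y).$$
Then $\alpha$ has mean zero on $W\times W$, and $\beta$ has mean zero on $V\times V$. Moreover
$$\mathbb E_{y,y'\in G}\,\alpha(y,y')^2=\mathbb E_{x,x'\in V}\,\beta(x,x')^2,\tag{5}$$
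since both sides equal the average of $B(x,y)B(x,y')B(x',y)B(x',y')$.

Expand the products defining $\alpha$ and $\beta$, using the row and column means of $A$ and, for $\beta$, identity (2). This gives
$$\alpha(y,y')=\mathbb E_{x\in V}A(x,y)A(x,y')-\delta_W^2\qquad(y,y'\in W),$$
$$\beta(x,x')=f(xx'^{-1})-\mathbb E_{Y\in G/H}\,\delta_Y^2\qquad(x,x'\in V).$$

Since $\alpha$ has mean zero, the first formula shows that the four-cycle density between $V$ and $W$ is $t=\delta_W^4+\mathbb E_{W\times W}\alpha^2$. Since $\beta$ has mean zero and $xx'^{-1}$ is uniform in $H$, the second shows that $\mathbb E_{V\times V}\beta^2=\operatorname{Var}_Hf$. By (5) and (4),
$$t-\delta_W^4=\mathbb E_{W\times W}\alpha^2\le n^2\,\mathbb E_{G\times G}\alpha^2=n^2\operatorname{Var}_Hf=O(q^{-1}).$$
This proves the Theorem. ∎

## 4. Complements

### The exponent is optimal

Let $q$ be an odd prime, let $G=(\mathbf F_q,+)$, and let $D$ be the set of nonzero squares. Its density is $\delta=(q-1)/(2q)$. Once $q>C$, the only subgroup of index at most $C$ is $G$ itself. For the graph on $G\times G$ we have $t=\mathbb Ef^2$, $\mathbb Ef=\delta^2$ and $f(0)=\delta$. Hence
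$$t-\delta^4=\mathbb E_{x\in G}\big(f(x)-\delta^2\big)^2\ge\frac{(\delta-\delta^2)^2}{q}=\frac{1+o(1)}{16q}.$$
So $Cq^{-1}$ cannot be replaced by any bound that is $o(q^{-1})$.

### Fourier coefficients

For $E\subseteq H$ and a unitary representation $\pi$ of $H$, write $\widehat 1_E(\pi)=|H|^{-1}\sum_{h\in E}\pi(h^{-1})$.

**Corollary.** *With $H$ and $C$ as in the Theorem, every $g\in G$ and every nontrivial irreducible unitary representation $\pi$ of $H$ satisfy*
$$\|\widehat 1_{H\cap Dg}(\pi)\|_{\rm op}\le\Big(\frac{C}{q\dim\pi}\Big)^{1/4}.$$

*Proof.* Let $E=H\cap Dg$. The map $y\mapsto gy$ identifies the graph $(H,H,xy^{-1}\in E)$ with $(H,gH,xy^{-1}\in D)$. So its densities satisfy $t-\delta^4\le C/q$.

Let $\lambda$ be the left regular representation of $H$. Then $T=\widehat 1_E(\lambda)$ is the transposed adjacency matrix of this graph divided by $|H|$, so $t=\operatorname{tr}((TT^*)^2)$. Decomposing $\lambda$ into irreducibles gives
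$$t=\sum_\rho(\dim\rho)\operatorname{tr}\Big(\big(\widehat 1_E(\rho)\widehat 1_E(\rho)^*\big)^2\Big).$$
All terms are nonnegative. The trivial representation contributes $\delta^4$, and $\pi$ contributes at least $(\dim\pi)\|\widehat 1_E(\pi)\|_{\rm op}^4$. ∎

The bound stated in [11] is $O(q^{-1/8})$. The exponent $1/4$, without the dimension factor, can also be obtained by combining the weak regularity estimate of [11] with the results of Conlon and Zhao [6].
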